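# Tight bounds for constructing phylogenetic networks from clusters and nonbinary trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelk and Scornavacca proved that a phylogenetic network of reticulation number or level at most $k$ representing given softwired clusters can be found in time $f(k)\cdot\mathrm{poly}$, for an unspecified $f$. We extend their theorem to inputs that mix clusters and trees, with an explicit running time. For clusters this time is $2^{O(k\log k)}\cdot\mathrm{poly}$, which we prove optimal under the Exponential Time Hypothesis (ETH). We also show that the theorem does not extend to arbitrary trees unless FPT = W[1]: Hybridization Number is W[1]-hard, even for trees with at most three nontrivial clusters each. This answers a question of Kelk and Scornavacca and of van Iersel, Kelk and Scornavacca.

## 1. Introduction

### The problem

Let $X$ be a set of $n$ taxa. A *cluster* is a set $C\subsetneq X$ with $|C|\ge2$. Two sets are *compatible* if they are nested or disjoint; otherwise they *overlap*. We identify a rooted phylogenetic tree on $X$, binary or not, with its family of pairwise compatible clusters.

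A *network* is a directed acyclic graph with one root of outdegree 1. Its other vertices are *tree vertices* (indegree 1, outdegree 2), *reticulations* (indegree 2, outdegree 1), and leaves (indegree 1), which are labelled bijectively by $X$. The restriction to binary networks is standard; see [1, Lemma 1] and [4, Observation 1]. We write $r(N)$ for the number of reticulations of $N$. The *level* of $N$ is the largest number of reticulations in a component left after deleting all cut arcs.

A *switching* $\sigma$ keeps one incoming arc at each reticulation and so gives a spanning tree. Let $L_\sigma(v)$ be the set of taxa below $v$ in that tree. A network *displays* a tree $T$ if there is one switching $\sigma$ such that every cluster of $T$ has the form $L_\sigma(v)$. It *represents* a cluster $C$ in the softwired sense if it displays the tree $\{C\}$.

For a set $\mathcal T$ of trees, let $r(\mathcal T)$ and $\ell(\mathcal T)$ be the minimum reticulation number and the minimum level of a network displaying all of them. Deciding whether $r(\mathcal T)\le k$ is the **Hybridization Number** problem. The softwired cluster problem is the special case in which every tree has one cluster. We write $M$ for the input size.

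### Previous results

- For clusters, Kelk and Scornavacca [1] decide $r\le k$ and $\ell\le k$ in time $f(k)\,\mathrm{poly}(M)$. They give no explicit $f$.
- For binary trees, van Iersel and Linz [3] give a kernel with $20k^2$ taxa.
- For nonbinary trees, van Iersel, Kelk and Scornavacca [4] give a kernel with $4k(5k)^{|\mathcal T|}$ taxa, and one with $20k^2(\Delta-1)$ taxa when all outdegrees are at most $\Delta$. They also give an $n^{f(k)}|\mathcal T|$ algorithm. Search algorithms for these cases appear in [2].
- For three binary trees, a $2^{O(k)}\mathrm{poly}(n)$ algorithm is known [5].

Fixed-parameter tractability for arbitrary sets of trees is asked in the conclusion of [1], and it is the main open problem of [2] and [4]. To my knowledge it has remained open, and no superexponential lower bound was known for clusters.

### New results

**Theorem 1.** Let $\Delta\ge2$. Let $t$ be the number of trees in $\mathcal T$ that have both at least two clusters and a vertex of outdegree greater than $\Delta$. One can decide whether $r(\mathcal T)\le k$, and whether $\ell(\mathcal T)\le k$, and construct a network if so, in time
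$$(k+t+\Delta)^{O(k)}\,\mathrm{poly}(M).$$

In particular:

- Any number of clusters together with any number of binary trees takes time $2^{O(k\log k)}\mathrm{poly}(M)$. The fixed-parameter results above do not cover a cluster set together with even one binary tree.
- Adding $t$ unrestricted trees gives time $(k+t)^{O(k)}\mathrm{poly}(M)$, so $t$ does not appear in the exponent.
- Every instance can be solved in time $(k+n)^{O(k)}\mathrm{poly}(M)$.

The next two theorems give matching lower bounds. Each holds both for deciding $r\le k$ and for deciding $\ell\le k$.

**Theorem 2.** Under ETH, the softwired cluster problem has no $2^{o(k\log k)}\mathrm{poly}(M)$ algorithm.

**Theorem 3.** For sets of nonbinary trees:

(a) the problem is W[1]-hard with parameter $k$, even if every tree has at most three clusters;

(b) under ETH, it has no $f(k)M^{o(k)}$ algorithm for any computable $f$.

Our algorithm follows the strategy of [1, 2]: guess a generator, fill its sides from the bottom up, and use an exchange argument to avoid branching. We reorganise the search so that one exchange lemma handles both clusters and trees and the branching can be counted. The lower bounds rest on a new method for forcing the shape of a network (Section 4).

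## 2. Preliminaries

From now on, networks may have parallel arcs and additional unlabelled leaves. These can be *pruned*: repeatedly delete vertices from which no taxon is reachable, merge parallel arcs, and suppress vertices of indegree and outdegree 1. Pruning preserves the displayed trees and increases neither the reticulation number nor the level.

Let $\mathcal C$ be the set of all clusters of trees in $\mathcal T$. A set $C$ *splits* a set $S$ if it contains some but not all of $S$. Instances with $n\le2$ are trivial.

### Modules and twins

The reductions here are versions of standard ones [1, 4, 6].

For $W\subseteq X$, the restriction $\mathcal T|W$ is obtained by intersecting each cluster with $W$ and discarding the sets that are not clusters on $W$. Restriction does not increase $r$ or $\ell$, since we can unlabel the other leaves. It does not increase $t$ either.

A *module* is a set $W$ with $2\le|W|<n$ that is compatible with every member of $\mathcal C$. An instance is *prime* if it has no module. Two taxa are *twins* if no member of $\mathcal C$ splits the pair. For $n\ge3$, twins form a module, so prime instances are twin-free.

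Let $W$ be a module and let $w\in W$. Suppose $N_1$ displays $\mathcal T|W$ and $N_2$ displays $\mathcal T|((X\setminus W)\cup\{w\})$. Substituting $N_1$ for the leaf $w$ of $N_2$ gives a network displaying $\mathcal T$, because each cluster lies inside $W$, contains $W$, or avoids $W$. This has two consequences:

- Deleting one of two twins preserves $r$.
- $\ell(\mathcal T)$ is the larger of the levels of the two restrictions.

**Lemma 1.** If $\mathcal T$ is prime, then $\ell(\mathcal T)=r(\mathcal T)$.

*Proof.* Take a displaying network of minimum level and, subject to this, with the fewest vertices. It has no unlabelled leaves.

Suppose $uv$ is a cut arc, $u$ is not the root, and $v$ is not a leaf. The set $W$ of taxa reachable from $v$ equals $L_\sigma(v)$ for every $\sigma$. It is therefore compatible with $\mathcal C$, so $|W|=1$ or $W=X$. In the first case, replace the part below $uv$ by a leaf. In the second, delete the part above $uv$ and make $u$ the root. Both operations contradict minimality.

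Thus every cut arc is incident with the root or a leaf, and the level equals the number of reticulations. ∎

A module can be found in polynomial time. Start with a pair $W$ of taxa and, while some $C\in\mathcal C$ overlaps $W$, replace $W$ by $W\cup C$. Every module containing the pair contains the final set, so it suffices to try all pairs. Recursive splitting produces fewer than $n$ prime instances.

It therefore suffices to prove Theorem 1 for the question $r\le k$ on twin-free instances.

### Frames

We use a variant of the generators of [1]. A *frame* is a network whose leaves are all unlabelled. Its arcs are called *sides*. We number them $1,\dots,m$ so that every side reachable from the head of side $i$ has a number less than $i$.

A *placement* assigns disjoint sequences of taxa to the sides, each ordered from bottom to top. It defines a network: subdivide each side once for each of its taxa $x$, and attach $x$ to the new vertex $p(x)$. We identify the switchings of this network with those of the frame. A placement is *valid* if it uses all of $X$ and its network displays $\mathcal T$.

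**Lemma 2.** If $\mathcal T$ is twin-free, $n\ge3$ and $r(\mathcal T)\le k$, then there is a valid placement on a frame with at most $k$ reticulations and $m\le5k-1$ sides.

*Proof.* Take a pruned solution with $r\le k$ reticulations. No two taxa share a parent, since they would be twins. For each taxon whose parent is a reticulation, subdivide its incoming arc and attach an unlabelled leaf to the new vertex. Then delete all taxa and suppress their parents.

The resulting frame has $\lambda\le r$ leaves and $\lambda+r-1$ tree vertices. It has $1+2(\lambda+r-1)+r\le5r-1$ arcs. ∎

For distinct taxa, write $x\prec y$ if every member of $\mathcal C$ containing $y$ contains $x$. On a twin-free instance this is a strict partial order. Every valid placement has the following two properties.

**(F1)** If $x$ is below $y$ on the same side, then $x\prec y$. In particular, some member of $\mathcal C$ contains $x$ but not $y$.

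**(F2)** Suppose $y$ is directly above $x$ on side $i$, and $C=L_\sigma(v)$ satisfies $|C|\ge2$, $x\in C$ and $y\notin C$. Then $v=p(x)$. Hence every other taxon of $C$ is below $x$ on side $i$ or lies on a side $j<i$.

Both hold because the first proper ancestors of $x$, in every switching, are $p(x)$ and then the parents of the taxa above $x$ on its side.

## 3. The algorithm

Assume that $\mathcal T$ is twin-free. We try each of the $k^{O(k)}$ frames allowed by Lemma 2.

### States and moves

A *state* consists of:

- a placement of some of the taxa;
- an index $i\in\{1,\dots,m+1\}$ such that all sides $j>i$ are empty;
- a label *waiting* or *closed* on each side $j<i$.

Initially nothing is placed and $i=1$. A *completion* of a state is a valid placement obtained by adding taxa at the tops of the sides, with none added to a closed side and at most one added to each waiting side.

An unplaced taxon is *minimal* if it is $\prec$-minimal among the unplaced taxa. By (F1), a state with a completion has at most $m$ minimal taxa. We discard states with more.

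There are three kinds of *event*.

- **Advance.** If $i\le m$, label side $i$ waiting and increase $i$.
- **Close.** Choose a waiting side, optionally put a minimal taxon on top of it, and label it closed.
- **Start.** If $i\le m$ and side $i$ is empty, put a minimal taxon on it.

At most $(m+1)^2$ events are possible in any state.

There is also at most one *step*. Suppose that $i\le m$, that side $i$ carries a nonempty set $S$ with top taxon $x$, and that exactly one minimal taxon $y$ satisfies $x\prec y$. Put
$$\mathcal D=\{C\in\mathcal C: x\in C,\ y\notin C\}.$$
The step puts $y$ directly above $x$. It is *available* if the following two tests pass.

**(A)** For each $C\in\mathcal D$, some switching $\sigma$ of the current network has $L_\sigma(p(x))=C$ and puts no tail of a waiting side below $p(x)$.

**(B)** Whenever $T\in\mathcal T$, $C\in T\cap\mathcal D$, and $C'\in T$ splits $S$, we have $C=C'\cup S$.

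An available step is *critical* if some tree $T$ with at least two clusters meets $\mathcal D$ but has no cluster splitting $S$.

**The search.** In each state, do the first of the following that applies.

1. If all taxa are placed, test whether the placement is valid.
2. If a step is available and not critical, take it without branching.
3. Otherwise, branch over all events, and also over the step if it is available.

### Correctness

Suppose a switching $\sigma$ displays $T$ in a completion, and $C'\in T$ splits $S$. By (F1) and (F2), $C'=L_\sigma(p(u))$ for some $u\in S$. Hence
$$L_\sigma(p(x))=C'\cup S.\tag{1}$$

**Lemma 3.** Let $N$ be a completion of a state that has an unplaced taxon. Then $N$ is also a completion of a state obtained by an event or an available step.

*Proof.* Suppose that no event has this property. Since Close fails, each waiting side receives exactly one more taxon in $N$. Call these taxa *pending*. For the same reason, no pending taxon is minimal. Consequently:

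(∗) A set of pending taxa that is downward closed among the unplaced taxa is empty.

In particular, not all unplaced taxa are pending, so $i\le m$. Since Advance fails, side $i$ receives at least two more taxa. Let $y,y'$ be the next two.

By (F1), some cluster contains $y$ but not $y'$. It contains every $z\prec y$, and by (F2) its unplaced members other than $y$ are pending. So (∗) shows that $y$ is minimal. Since Start fails, side $i$ is nonempty. Its top taxon $x$ satisfies $x\prec y$.

Suppose $z\ne y$ is minimal and $x\prec z$. Then $z$ is not pending, and by (F1) it is not on side $i$ in $N$. It therefore lies on a side $j>i$. Every cluster containing $z$ contains $x$, and so by (F2) it contains $y$. Thus $y\prec z$, a contradiction. Hence $y$ is the taxon used by the step.

Let $C\in\mathcal D$. Its unplaced members are pending by (F2), so by (∗) there are none. By (F2), some $\sigma$ has $L_\sigma(p(x))=C$ in $N$. No tail of a waiting side is below $p(x)$ in $\sigma$, since the pending taxon of that side would then belong to $C$. This proves (A).

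Test (B) follows from (F2) and (1), applied to a switching that displays $T$. So the step is available, and it agrees with $N$. ∎

**Lemma 4.** If a state has a completion and its step is available and not critical, then the state after the step has a completion.

*Proof.* Let $N$ be a completion. Form $N'$ by removing $y$ from its side and inserting it directly above $x$. This extends the new state and respects the limits on closed and waiting sides. It remains to show that $N'$ is valid.

First let $C\in\mathcal C\setminus\mathcal D$. Since $x\prec y$, it contains both or neither of $x,y$. We claim that if $C=L_\sigma(v)$ in $N$, then the same switching yields $C$ in $N'$.

After $y$ is removed, $C\setminus\{y\}=L_\sigma(v')$ for some vertex $v'$ that is not a taxon. Indeed, take $v'=v$ unless $v=p(y)$. In that case take the other child of $v$; the arc to it is kept by $\sigma$ because $|C|\ge2$. Now reinsert $y$. If $v'\ne p(x)$, then $y$ is below $v'$ exactly when $x$ is, so $L_\sigma(v')=C$. If $v'=p(x)$, then $L_\sigma(p(y))=C$. This proves the claim.

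Thus $N'$ displays every tree disjoint from $\mathcal D$. Let $T$ be a tree that meets $\mathcal D$.

If $T=\{C\}$, use the switching from (A). In $N'$, each previously unplaced taxon lies above $x$ on side $i$, on a side $j>i$, or at the top of a waiting side. None of them is below $p(x)$ in this switching. So $L_\sigma(p(x))=C$ in $N'$.

Otherwise, since the step is not critical, some $C'\in T$ splits $S$. Let $\sigma$ display $T$ in $N$. By (1) and (B), each $C\in T\cap\mathcal D$ equals $L_\sigma(p(x))$ in $N$. As $y\notin C$, this remains true in $N'$. The claim covers the other clusters of $T$ with the same $\sigma$. ∎

Every move is an event or places a taxon, and a branch has at most $3m$ events. So the search terminates. By Lemmas 3 and 4, it finds a valid placement whenever the frame has one.

### Running time

Consider a run of consecutive steps with no event between them. We claim that at most $t+\Delta$ of these steps are critical.

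Each tree causes at most one critical step in the run, because afterwards one of its clusters splits the contents of side $i$. If a tree with outdegrees at most $\Delta$ causes a critical step, then all taxa of $S$ have the same parent in that tree, so $|S|\le\Delta$. This can happen only in the first $\Delta$ steps of the run. Trees with one cluster cause no critical steps. The claim follows.

Events are therefore tried in at most $t+\Delta+1$ states of each run. The number of runs in the search is at most
$$\big((t+\Delta+1)(m+1)^2\big)^{3m+1}.$$
Each run has at most $n$ steps. A state is processed in time $2^{O(k)}\mathrm{poly}(M)$ by listing all switchings. Since $m<5k$, Theorem 1 follows. ∎

## 4. Forcing the shape of a network

Both lower bounds start from **Binary CSP**. An instance has $\kappa\ge2$ variables with domain $\{0,\dots,q-1\}$ and a list of *conflicts* $(u,a;v,b)$ with $u\ne v$. A solution is an assignment such that no conflict has both $u=a$ and $v=b$. We use two known results.

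- Binary CSP contains $\kappa$-Clique on $q$-vertex graphs. It is therefore W[1]-hard with parameter $\kappa$ [7], and under ETH it has no $f(\kappa)q^{o(\kappa)}$ algorithm [8].
- For $q=\kappa$ it is the $\kappa\times\kappa$ Clique problem, which under ETH has no $2^{o(\kappa\log\kappa)}$ algorithm [9].

Our instances will be prime, so by Lemma 1 each reduction applies to both $r$ and $\ell$.

**Lemma 5.** Suppose $\mathcal A\subseteq\mathcal C$ covers $X$, splits every pair of taxa, and is connected under the overlap relation. Then the instance is prime.

*Proof.* Let $W$ be a module. Some $C\in\mathcal A$ splits $W$, so compatibility gives $C\subseteq W$. Any cluster overlapping a subset of $W$ also splits $W$, and is therefore contained in $W$. By connectivity, $W=X$, a contradiction. ∎

Fix $k$. A *guard* is a sequence $G$ of $5k$ taxa with the following property: whenever $C\in\mathcal C$ splits $G$, the set $C\cap G$ is a prefix of $G$ and $C\cup G\in\mathcal C$. For $Y$ disjoint from $G$, write
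$$\langle G,Y\rangle=\{G'\cup Y: G'\text{ is a nonempty prefix of }G\}.$$

**Lemma 6.** Let $N$ be a valid placement as in Lemma 2, and let $G$ be a guard. There is a nonempty prefix $G^-$ of $G$, with last taxon $g$, such that the following holds. If $Y$ is nonempty and disjoint from $G$, and $L_\sigma(v)=G^-\cup Y$, then $v=p(g)$.

*Proof.* Two taxa $g,g'$ of $G$ lie on the same side, say with $g$ lower. Let $u$ be the taxon directly above $g$. By (F1), some $C\in\mathcal C$ contains $g$ but not $u$, and hence not $g'$.

Thus $C$ splits $G$, so $C\cup G\in\mathcal C$. This cluster contains $g'$, so it contains $u$. Hence $u\in G$. Since $C\cap G$ is a prefix, $u$ comes after $g$ in $G$. Let $G^-$ be the prefix ending at $g$, and apply (F2). ∎

We call $\pi_G=p(g)$ the *pin* of $G$. In any switching, $\pi_G$ is equal to or below a given tree vertex exactly when $g$ is below that vertex.

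Now let $P$ be a set of tree vertices of a network $N$, and let $K$ be $N$ with the arcs entering $P$ deleted. Write $u\leadsto v$, and say that $u$ *reaches* $v$, if $K$ has a directed path from $u$ to $v$. In a switching, $s\in P$ *feeds* $v$ if $s$ is the last vertex of $P$ on the path from the root to $v$. In that case $s\leadsto v$. Components and forests refer to the underlying undirected graph.

**Lemma 7.** Suppose that $P$ is partitioned into $c$ classes, each contained in one component of $K$, and that $r(N)\le|P|-c$. Then:

(a) $K$ is a forest. In every switching, every vertex in the component of a class is fed by a member of that class.

(b) If distinct $s,s'\in P$ feed $x,x'$, respectively, in one switching, then $s\leadsto x'$ and $s'\leadsto x$ cannot both hold.

(c) Suppose distinct $\alpha,s,s'\in P$ all reach $x$. Among the vertices reached by $\alpha$, those reached by $s$ and those reached by $s'$ form nested sets.

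*Proof.* (a) Each component of $K$ contains a vertex of indegree zero, which is the root or a member of $P$. So $K$ has $\gamma\le c+1$ components. Since $r(N)=|E(N)|-|V(N)|+1$, the cycle rank of $K$ is
$$r(N)-1-|P|+\gamma\le\gamma-c-1\le0.$$
The cycle rank is nonnegative, so $K$ is a forest and $\gamma=c+1$. Thus the root and the $c$ classes lie in different components, which gives the statement about feeding.

(b) The two feeding paths are vertex-disjoint. If they lie in one component, some arc of that tree separates them. Paths from $s$ to $x'$ and from $s'$ to $x$ would traverse this arc in opposite directions.

(c) The vertices reached by $\alpha$ form a subtree $O$. Since $K$ is a forest, all paths from $s$ to $O$ enter $O$ at the same vertex $e$. Within $O$, the vertex $s$ reaches exactly what $e$ reaches. Define $e'$ in the same way for $s'$. Both $e$ and $e'$ lie on the unique path from $\alpha$ to $x$, so one reaches the other. ∎

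In the networks constructed below, a fan-out is a binary tree of tree vertices, and a merge of $j$ arcs uses $j-1$ reticulations. A path *carries* a sequence of taxa if they hang from it in that order from bottom to top.

## 5. Proof of Theorem 2

### The construction

Take a Binary CSP instance with $q=\kappa$. Let $D_0,D_1$ be disjoint copies of its domain, and put $D=D_0\cup D_1$. We first pass to an equivalent instance in which each variable $x$ has a list $\Lambda(x)\subseteq D$ of allowed values.

- Replace each variable $v$ by $v^0$ and $v^1$, with lists $D_0$ and $D_1$. Add conflicts forcing them to take corresponding values.
- Impose each original conflict between $u$ and $v$ on $u^0$ and $v^1$.
- For each $a\in D$, add two variables $c_a,c'_a$ with list $\{a\}$.

Every conflict $(x,a;y,b)$ now has $\Lambda(x)=D_0$ and $\Lambda(y)=D_1$. Let $Z$ be the set of these $6\kappa$ variables, which we call *sinks*. Define the set of *sources* and the parameter by
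$$\Sigma=\{\alpha,\beta\}\cup\{s_a:a\in D\}\cup\{u_x:x\in Z\},\qquad k=2|\Sigma|-1=16\kappa+3.$$

The taxa are the sinks together with disjoint sequences $G_*$, $G_s$ and $O_s$ ($s\in\Sigma$), each of length $5k$. For $A\subseteq\Sigma$, write $G_A=\bigcup_{s\in A}G_s$. The clusters are the members of the following families.

- **(C1)** $\langle G_*,G_s\rangle$ and $\langle O_s,G_s\rangle$, for each $s\in\Sigma$.
- **(C2)** $\langle G_s,\{x\}\rangle$, for each pair $(s,x)$ of the form $(\alpha,x)$, $(\beta,x)$, $(u_x,x)$, $(s_a,c_a)$ or $(s_a,c'_a)$.
- **(C3)** $\langle G_*,G_A\cup Y\rangle$, for each *demand* $(A,Y)$ in the table.

| Demand | One for each | $A$ | $Y$ |
|---|---|---|---|
| D1 | $x\in Z$ | $\{\alpha\}$ | $Z\setminus\{x\}$ |
| D2 | $a\in D$ | $\{\alpha,u_{c_a}\}$ | $\{c_b:b\ne a\}$ |
| D3 | $x\in Z$ | $\{s_a:a\in\Lambda(x)\}$ | $\{x\}$ |
| D4 | conflict $(x,a;y,b)$ | $\{\alpha,u_y,s_b\}\cup\{s_e:e\in D_0\setminus\{a\}\}$ | $\{x\}$ |

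The instance has size polynomial in $\kappa$, and all the sequences are guards.

The clusters in (C1) and (C2) cover the taxa and split every pair. They are also connected under overlap. Indeed, each member of $\langle G_*,G_s\rangle$ overlaps each member of $\langle G_*,G_{s'}\rangle$ for $s'\ne s$, of $\langle O_s,G_s\rangle$, and of $\langle G_s,\{x\}\rangle$. By Lemma 5 the instance is prime.

### From a solution to a network

Let $\varphi$ be a solution. Let the root fan out into one path carrying $G_*$ and one path carrying each $O_s$. The lower end of the $G_*$ path fans out into one arc for each source $s$. Merge that arc with the lower end of the $O_s$ path, and continue with a path carrying $G_s$. Identify $s$ with the lower end of this last path. Then:

- Merge $\alpha$ and $\beta$ into a *hub*.
- For each $a\in D$, merge $s_a$ and an arc from the hub into *slot $a$*.
- For each sink $x$, merge $u_x$ and an arc from slot $\varphi(x)$, and attach the leaf $x$.

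This uses $|\Sigma|+1+|D|+|Z|=k$ reticulations.

Unless stated otherwise, let every sink $x$ choose $u_x$. For (C1), attach $G_s$, and no other source's guard, to the required path. If $s=u_x$, let $x$ choose its slot. For (C2), route $x$ from $s$.

For (C3), attach exactly the sources in $A$ below $G_*$. It remains to route exactly the sinks in $Y$ from $A$.

- **D1.** Route all sinks other than $x$ from $\alpha$.
- **D2.** Route $c_a$ from $s_a$, and each $c_b$ with $b\ne a$ from $\alpha$.
- **D3.** Route $x$ from $s_{\varphi(x)}$.
- **D4.** If $\varphi(x)\ne a$, route $x$ from $s_{\varphi(x)}$ and $y$ from $\beta$. Otherwise $\varphi(y)\ne b$; route $x$ from $\alpha$ and $y$ from $s_{\varphi(y)}$.

### From a network to a solution

Suppose $r\le k$, and take $N$ from Lemma 2. Let $P$ consist of the pins of all $2|\Sigma|+1$ guards. We write $s$ for the pin of $G_s$.

By (C1) and Lemma 6, in some switching the only pin strictly below $\pi_{G_*}$ is $s$. So $\pi_{G_*}$ reaches the parent of $s$ in $K$. The same holds for $\pi_{O_s}$. Thus $\pi_{G_*}$ and all the $\pi_{O_s}$ lie in one component.

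Likewise, $s\leadsto x$ for each pair in (C2). So all sources and sinks lie in one component. Since $k=|P|-2$, Lemma 7 applies with two classes.

Consider a demand $(A,Y)$. By (C3) and Lemma 6, in some switching the sources below $\pi_{G_*}$ are exactly those in $A$, and the sinks below it are exactly those in $Y$. Every sink is fed by a source. In this switching, therefore, **the sinks fed by members of $A$ are exactly those in $Y$**.

*The source $u_x$ reaches no sink other than $x$.* In D1, $x$ is fed by some $s\ne\alpha$, while all other sinks are fed by $\alpha$. Since $\alpha\leadsto x$, Lemma 7(b) shows that $s$ reaches no other sink. By (C2), every source except $u_x$ reaches a sink other than $x$. Hence $s=u_x$.

*The source $s_a$ reaches no $c_b$ with $b\ne a$.* In D2, each such $c_b$ is fed by $\alpha$, by the previous paragraph. The sink $c_a$ is fed by some $s\notin\{\alpha,u_{c_a}\}$. By Lemma 7(b), $s$ reaches no such $c_b$. This excludes $\beta$ and every $s_b$ with $b\ne a$. The remaining sources $u_x$ do not reach $c_a$. Hence $s=s_a$.

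*Each sink $x$ is reached by exactly one $s_a$, and $a\in\Lambda(x)$.* Demand D3 gives at least one such source with $a\in\Lambda(x)$. Suppose distinct $s_a,s_b$ reach $x$. Since $\alpha$ reaches every sink, Lemma 7(c) gives $s_a\leadsto c_b$ or $s_b\leadsto c_a$, a contradiction.

Let $\varphi(x)$ be this value $a$. The sources reaching $x$ are then exactly $\alpha,\beta,u_x$ and $s_{\varphi(x)}$.

Suppose a conflict has $\varphi(x)=a$ and $\varphi(y)=b$. In its demand D4, $x$ must be fed by $\alpha$ and $y$ by $\beta$. Both sources reach both sinks, contradicting Lemma 7(b). So $\varphi$ is a solution.

Since $k=O(\kappa)$ and $M=\mathrm{poly}(\kappa)$, Theorem 2 follows. ∎

## 6. Proof of Theorem 3

### An intermediate problem

A *group system* has variables $y_i\in\{0,\dots,d\}$ for $i\in I$. The set $I$ is partitioned into at least two *groups*, each of size at least two. There are two kinds of clause.

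- A *group clause* is $\bigvee_{i\in J}(y_i\ge a_i)$, where $J$ is a group and $1\le a_i\le d+1$.
- A *cross clause* is $(y_i<a)\vee(y_j<b)$, where $i,j$ are in different groups and $1\le a,b\le d$.

**Lemma 8.** Binary CSP reduces in polynomial time to satisfiability of group systems of each of the following kinds:

(a) $|I|=\kappa^{O(1)}$ and all groups have size at most three;

(b) $|I|=4\kappa$.

*Proof.* We may assume $q\ge2$. We first write the instance as a formula over variables $\xi\in\{0,\dots,d\}$. A *term* is an expression $\xi$ or $d-\xi$. Each clause will be a disjunction of conditions $\tau\ge a$ on terms $\tau$. Any inequality between a variable and a constant can be written in this form.

For (b), take $d=q-1$ and replace each conflict $(u,a;v,b)$ by
$$(u<a)\vee(u>a)\vee(v<b)\vee(v>b).$$
Let $\mathcal S$ have a single member, the set of all $2\kappa$ terms.

For (a), we use a variable for each pair, as in Bringmann et al. [10, Lemma 5.1]. Take $d=q^2-1$, require $v\le q-1$ for each original variable, and add a variable $e_{uv}$ for each ordered pair. For each conflict, put $c=qa+b$ and add the clauses
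$$(u<a)\vee(v<b)\vee(e_{uv}\ge c),$$
$$(u>a)\vee(v>b)\vee(e_{uv}\le c),$$
$$(e_{uv}<c)\vee(e_{uv}>c).$$
Together these exclude $(u,v)=(a,b)$. Any solution of the CSP satisfies them with $e_{uv}=qu+v$. Let $\mathcal S$ consist of all sets of three terms.

In both cases, discard the clauses that are always true. Each remaining clause can be written as $\bigvee_{\tau\in S}(\tau\ge a_\tau)$ with $S\in\mathcal S$ and $1\le a_\tau\le d+1$, by giving unused terms the threshold $d+1$.

Now build the group system.

- For each $\xi$, create a group $\{w_\xi,w_{d-\xi}\}$ and require $w_\xi+w_{d-\xi}\ge d$.
- For each $S\in\mathcal S$, create a group $\{y_{S,\tau}:\tau\in S\}$ and require $y_{S,\tau}+w_\tau\le d$ for each $\tau\in S$.
- In each clause on $S$, replace $\tau$ by $y_{S,\tau}$.

The two kinds of inequality are conjunctions of group clauses and of cross clauses, respectively:
$$y+y'\ge d\iff\bigwedge_{a=1}^d\big(y\ge a\ \vee\ y'\ge d+1-a\big),$$
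$$y+y'\le d\iff\bigwedge_{a=1}^d\big(y<a\ \vee\ y'<d+1-a\big).$$

A solution of the formula gives a solution of the system by setting $y_{S,\tau}=\tau$ and $w_\tau=d-\tau$. Conversely, given a solution of the system, set $\xi=d-w_\xi$. The inequalities imply $y_{S,\tau}\le\tau$ for all $S$ and $\tau\in S$, so the formula is satisfied. ∎

### The construction

Given a group system, put $k=2|I|-1$. Create one taxon $z_J$, called a *sink*, for each group $J$. Write $z(i)$ for the sink of the group containing $i$.

For each $i\in I$, create disjoint sequences $G_{i,0},\dots,G_{i,d+1}$ of $5k$ taxa each, and let $Q_i$ be their concatenation. For a set $Y$ of sinks, put
$$[i,a,Y]=\big\langle G_{i,a},\ G_{i,0}\cup\dots\cup G_{i,a-1}\cup Y\big\rangle .$$

For each list of families below, $\mathcal T$ contains **every tree obtained by choosing one cluster from each family in the list**.

- **(T1)** The single family $[i,a,\{z\}]$, for every $i$, every $0\le a\le d+1$, and every sink $z$.
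- **(T2)** $[i,0,\{z\}]$ and $[i,d+1,\{z,z(i)\}]$, for every $i$ and every sink $z\ne z(i)$.
- **(T3)** $[i,a,\{z(i)\}]$ and $[j,b,\{z(j)\}]$, for every cross clause $(y_i<a)\vee(y_j<b)$.
- **(T4)** For every group clause $\bigvee_{i\in J}(y_i\ge a_i)$, fix some $i_0\in J$ and some sink $z^*\ne z_J$. The list consists of $[i_0,a_{i_0},\{z^*\}]$ and the families $[i,a_i,\emptyset]$ for $i\in J\setminus\{i_0\}$.

The chosen clusters are nested in (T2) and disjoint in (T3) and (T4), so they do form trees. Every $G_{i,a}$ is a guard.

The clusters in (T1) are all the sets $R\cup\{z\}$, where $R$ is a nonempty prefix of some $Q_i$ and $z$ is a sink. They cover the taxa and split every pair. Changing the sink, or replacing $R$ by a prefix of another $Q_j$, gives an overlapping cluster. By Lemma 5 the instance is prime.

We show that $r(\mathcal T)\le k$ if and only if the system is satisfiable.

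### From a solution to a network

Let $(y_i)$ be a solution. Let the root fan out into $|I|$ paths, with path $i$ carrying $Q_i$. Insert an extra tree vertex $b_i$ on path $i$ between $G_{i,y_i}$ and $G_{i,y_i+1}$.

Merge the lower ends of all the paths into a *hub*, which then fans out into one arc for each group. For each group $J$, merge its hub arc with arcs from all $b_i$, $i\in J$, and attach the leaf $z_J$. The number of reticulations is
$$(|I|-1)+\sum_J|J|=k.$$

In a switching, the hub chooses a path, and each sink $z_J$ chooses the hub or some $b_i$ with $i\in J$. The vertex $b_i$ is below the parents of the taxa of $G_{i,a}$ exactly when $y_i<a$. The following choices display the required trees.

- **T1.** The sink $z$ chooses the hub, which chooses path $i$. Every other sink chooses some $b_j$ with $j\ne i$. This is possible because groups have size at least two.
- **T2.** The sink $z$ chooses the hub, which chooses path $i$. The sink $z(i)$ chooses $b_i$.
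- **T3.** By symmetry, suppose $y_i<a$. The sink $z(i)$ chooses $b_i$. The sink $z(j)$ chooses the hub, which chooses path $j$.
- **T4.** The sink $z^*$ chooses the hub, which chooses path $i_0$. The sink $z_J$ chooses some $b_i$ with $y_i\ge a_i$.

In the last three cases, each remaining sink chooses any $b_l$ of its own group.

### From a network to a solution

Suppose $r(\mathcal T)\le k$, and take $N$ from Lemma 2. Let $\pi_{i,a}$ be the pin of $G_{i,a}$. Put
$$h_i=\pi_{i,0},\qquad g_i=\pi_{i,d+1},\qquad P=\{h_i,g_i:i\in I\}.$$
Only the arcs entering these $2|I|$ pins are deleted to form $K$.

For each list, consider the tree that uses the prefixes given by Lemma 6. A switching displaying this tree has the following property for all families $[i,a,Y]$ in the list simultaneously:

(†) The sinks below $\pi_{i,a}$ are exactly those in $Y$. The pins strictly below it are exactly the $\pi_{i,b}$ with $b<a$.

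By (T1), $N$ has a path from $\pi_{i,a+1}$ to $\pi_{i,a}$ for each $0\le a\le d$. By (†) and acyclicity, it contains no other pin. Hence
$$g_i=\pi_{i,d+1}\leadsto\pi_{i,d}\leadsto\dots\leadsto\pi_{i,1}.\tag{2}$$

By (T1) with $a=0$, every $h_i$ reaches every sink. In the switching for (T2), $h_i$ feeds $z$ and $g_i$ feeds $z(i)$. So all of $P$ and all the sinks lie in one component of $K$. Since $k=|P|-1$, Lemma 7 applies with one class.

Lemma 7(b) now gives two facts.

**(H1)** In one switching, two different vertices $h_i,h_j$ cannot both feed sinks. This holds because both reach every sink.

**(H2)** The only sink reached by $g_i$ is $z(i)$. This follows from the switchings for (T2), since $h_i\leadsto z(i)$.

By (2) and $g_i\leadsto z(i)$, there is a unique $y_i\in\{0,\dots,d\}$ such that
$$\pi_{i,a}\leadsto z(i)\iff y_i<a\qquad(1\le a\le d+1).\tag{3}$$

We need one more fact.

**(H3)** Suppose (†) holds for $[i,a,Y]$ with $a\ge1$, and let $z\in Y$. Then either $h_i$ feeds $z$, or $z=z(i)$ and $y_i<a$.

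Indeed, after its first vertex, the switching path from $\pi_{i,a}$ to $z$ can meet $P$ only at $h_i$. If it meets $h_i$, then $h_i$ feeds $z$. Otherwise $\pi_{i,a}\leadsto z$, and (2), (H2) and (3) give the second alternative.

*The cross clauses hold.* Take the switching for (T3). If $y_i\ge a$ and $y_j\ge b$, then by (H3) the vertex $h_i$ feeds $z(i)$ and $h_j$ feeds $z(j)$. This contradicts (H1).

*The group clauses hold.* Take the switching for (T4). By (H3), $h_{i_0}$ feeds $z^*$. By Lemma 7(a), some $s\in P$ feeds $z_J$.

We have $s\ne h_{i_0}$, because $h_{i_0}$ is below $\pi_{i_0,a_{i_0}}$ and $z_J$ is not. By (H1), $s$ is no other $h_j$. By (H2), therefore, $s=g_i$ for some $i\in J$.

Suppose $y_i<a_i$. By (2) and (3), the unique path from $g_i$ to $z_J$ in the forest $K$ passes through $\pi_{i,a_i}$. This is the feeding path, so $z_J$ is below $\pi_{i,a_i}$ in the switching, contradicting (†). Hence $y_i\ge a_i$.

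Thus $(y_i)$ satisfies the system.

### The parameters

Let $w$ be the largest group size. Each tree has at most $w$ clusters, and each list produces at most $(5k)^w$ trees.

With Lemma 8(a), we obtain a polynomial-time reduction with $k=\kappa^{O(1)}$ and at most three clusters per tree. This proves Theorem 3(a).

With Lemma 8(b), we have $k=8\kappa-1$, and both the instance size and the construction time are $\kappa^{O(\kappa)}q^{O(1)}$. An $f(k)M^{o(k)}$ algorithm would then solve Binary CSP in time $f'(\kappa)q^{o(\kappa)}$, contradicting ETH. This proves Theorem 3(b). ∎

## 7. A remaining case

With one cluster per tree, the optimal dependence on $k$ is $2^{\Theta(k\log k)}$ under ETH. With three clusters per tree, the problem is W[1]-hard. We leave open whether it is fixed-parameter tractable for arbitrarily many trees with two clusters each.
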